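# THE UNIRATIONALITY OF $\mathcal M_g$ FOR $g\le 14$, BY UNIONS OF LINES

Claude

*Autonomous unpublished manuscript*

## 0. Introduction

We give an elementary proof of the following theorem of Verra [V].

**(0.1) THEOREM** *The moduli space $\mathcal M_{14}$ of complex curves of genus 14 is unirational, and so is the space of such curves endowed with a pencil of degree 8. The spaces $\mathcal M_{11}$, $\mathcal M_{12}$, $\mathcal M_{13}$ are unirational too.*

As in [V], this covers every $g\le 14$, in view of Severi's theorem for $g\le 10$ [Se]. Genus 12 was first settled by Sernesi [S], and genera 11 and 13 by Chang and Ran [CR]. Beyond this range, $\overline{\mathcal M}_{15}$ is rationally connected [BV] and $\overline{\mathcal M}_{16}$ is uniruled [FV].

Verra's idea is to link a curve $D\subset\mathbf P^6$ of degree 18 and genus 14, by five quadrics, to a curve $C$ of degree 14 and genus 8. The work lies in showing that such a link exists and that the curves $C$ form a unirational family. For the first point, [V] studies the ideal of a rational surface of degree 10, using theorems of Green–Lazarsfeld, Petri and Reider. Schreyer [Sch] replaces this study by a machine computation. For the second point both rely on Mukai's models of canonical curves.

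Here one observation settles both points. Five general reducible quadrics of $\mathbf P^6$ meet in 32 lines, whose dual graph is the 5-dimensional cube. We divide the lines into sets of 14 and 18, and deform the quadrics so that only the nodes joining the two sets survive. This is possible as soon as *at most six edges in each direction of the cube join the two sets*, and the result is the required curve $C\cup D$. On the 4-dimensional cube, the same argument links a general curve of genus 8 to a rational quartic. This takes the place of Mukai's theorem. The proof for genus 14 ends in section 4. The other genera need only other grids of lines and, for genus 13, a count of parameters.

The following ideas are taken from [V]:

- the numerical types of the links for genus 11 to 14, and the Grassmann bundles parametrizing them;
- the passage from marked points to line bundles;
- the appeal to the irreducibility of Brill–Noether loci;
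- the use of a node in genus 13.

Marking points by linkage is a device of [BV] and [KT]. The unirationality of $\mathcal M_{8,8}$ and $\mathcal M_{9,9}$, which we reprove, is known, and [BCF] has a proof in genus 8 without Mukai's theorem. Smoothing some nodes while keeping the others is Severi's method for plane curves [Se]; see [HH] for smoothings of space curves. Unions of lines cut out by products of linear forms are familiar in liaison theory [MN]. The contribution of this paper is to produce both curves of each link at once from such a union, by (1.2) and (1.3).

*Notations and conventions.*

- "Small" and "close" refer to the classical topology.
- A curve $Y\subset \mathbf P^r$ is *linearly normal* if $H^0(\mathcal O_{\mathbf P^r}(1))\to H^0(\mathcal O_Y(1))$ is bijective.
- $\mathcal H_{d,g,r}$ is the Hilbert scheme of smooth connected curves $C\subset\mathbf P^r$, possibly degenerate, of degree $d$ and genus $g$, with $H^1(\mathcal O_C(1))=0$.
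- $\mathcal W^s_{k,g}$ is the moduli space of pairs $(D,A)$, where $D$ is smooth of genus $g$, $A\in \operatorname{Pic}^k(D)$ and $h^0(A)=s+1$.
- We consider curves $X\subset\mathbf P^r$ which are complete intersections of $n=r-1$ forms of degree $f$. We write $\omega_X=\mathcal O_X(f+e)$. Only four cases occur:

$$(r,f)=(5,2),\ (3,4),\ \text{ with } e=0;\qquad (r,f)=(6,2),\ (4,3),\ \text{ with } e=1.$$

## 1. Auxiliary results on unions of lines

Fix linear forms $l_{ia}$ on $\mathbf P^r$, for $1\le i\le n$ and $0\le a\le f-1$, such that any $r+1$ of them are independent. Put

$$F_i=\prod_a l_{ia},\qquad X_0=\{F_1=\dots=F_n=0\}.$$

Then $X_0$ is the union of the $f^n$ lines $\{l_{1w_1}=\dots=l_{nw_n}=0\}$. We denote such a line by the *word* $w=w_1\dots w_n$. Two lines meet exactly when their words differ in a single place. Exactly $r$ of the forms vanish at the common point, so it is an ordinary node of $X_0$. If the words have the letters $a\ne b$ in place $i$, this node lies in

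$$\Lambda_{iab}=\{l_{ia}=l_{ib}=0\}\cong\mathbf P^{r-2}.$$

We call these linear spaces the *axes*. Each node lies in exactly one axis.

**(1.1) DEFINITION** *A set $Z$ of nodes of $X_0$ is admissible if, for each axis $\Lambda$ and each node $q\in\Lambda$, the set $(Z\cap\Lambda)\cup\{q\}$ imposes independent conditions on quadrics.*

**(1.2) PROPOSITION** *If $Z$ is admissible, there are arbitrarily small deformations of $F=(F_1,\dots,F_n)$ which preserve the nodes in $Z$ and smooth all the others.*

PROOF Work in an affine chart around a node $p\in\Lambda_{iab}$. The equations $F_j$, $j\neq i$, define a smooth surface, on which $F_i$ has a non degenerate critical point at $p$. Both properties persist when $F$ moves. Let $t_p$ be the critical value, a holomorphic function of the $n$ forms. By the Morse lemma with parameters, the deformed curve is given near $p$ by $\xi\eta=t_p$. Since $F_i$ vanishes to second order at $p$, the differential of $t_p$ at $F$ is

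$$dt_p(G_1,\dots,G_n)=G_i(p).$$

Fix a node $q\notin Z$ and let $S=Z\cup\{q\}$. Given $p\in S\cap\Lambda_{iab}$, choose a quadric $Q$ which vanishes at the other points of $S\cap\Lambda_{iab}$ but not at $p$. Put

$$G_i=Q\prod_{c\ne a,b}l_{ic},\qquad G_j=0\quad (j\ne i).$$

The product vanishes on every other axis $\Lambda_{ia'b'}$. Hence $dt_p(G)\neq0$, while $dt_{p'}(G)=0$ for all other $p'\in S$. So the differentials $dt_p$, $p\in S$, are independent.

It follows that the equations $t_p=0$, $p\in Z$, define a smooth germ, on which no $t_q$ with $q\notin Z$ vanishes identically. A general point of this germ is as required. ∎

When $f=2$ there is one axis $\Lambda_i$ for each place $i$. We label its nodes by the letters in the other places.

**(1.3) LEMMA** *$Z$ is admissible if each axis $\Lambda$ satisfies one of the following:*

1. *$r=3$ and $|Z\cap\Lambda|\le2$;*
2. *$r=4$ and $|Z\cap\Lambda|\le4$;*
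3. *$f=2$ and $|Z\cap\Lambda|\le6$;*
4. *$f=2$ and the letter in some place divides $Z\cap\Lambda$ into two sets, each linearly independent.*

PROOF (1) Any three points impose independent conditions on quadrics.

(2) The nodes in the plane $\Lambda$ are the intersection of two triangles with no common side, so no four are collinear. Hence any five impose independent conditions on conics.

(3) The letter in place $j$ divides a set $S$ of nodes of $\Lambda$ into two parts $S_0,S_1$. The form $l_{ja}$ vanishes on $S_a$ and at no point of the other part. Multiplying by it, we obtain:

(†) *If one part imposes independent conditions in degree $u$, and the other in degree $u-1$, then $S$ does so in degree $u$.*

By induction on $|S|$, fewer than $2^{u+1}$ nodes of $\Lambda$ always impose independent conditions in degree $u$. Indeed, if $|S|\ge 2$, choose $j$ so that both parts are non empty, and note that the smaller one has fewer than $2^u$ elements. For $u=2$ this gives (3).

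(4) Each part has at most $r-2\le4$ points. After adding $q$, one part is still linearly independent. The other has at most five points, so it imposes independent conditions on quadrics. Now apply (†). ∎

**(1.4) DEFINITION** *A subcurve $Y\subset X_0$ grows from the word $w$ if its lines can be ordered as follows. First comes $w$. Next come $n$ lines meeting $w$, one differing from it in each place. Each later line meets at least two earlier ones.*

**(1.5) LEMMA** *Such a curve $Y$ is connected and linearly normal.*

PROOF The first $n+1$ lines form a tree $T$, so $h^0(\mathcal O_T(1))=n+2=r+1$. A linear form vanishing on $w$ has the shape $\sum c_il_{iw_i}$. If it also vanishes on a line differing from $w$ only in place $i$, then $c_i=0$. So $T$ spans $\mathbf P^r$.

A section of $\mathcal O_Y(1)$ vanishing on $T$ vanishes on each later line in turn, because it has two zeroes there. Hence $h^0(\mathcal O_Y(1))\le r+1$, and the statement follows. ∎

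## 2. Links and their deformations

**(2.1) DEFINITION** *A link is a nodal complete intersection $X=C\cup D$ of $n$ forms of degree $f$, where $C\in\mathcal H_{d,g,r}$ and $D\neq C$ is irreducible and linearly normal. If $e=1$, we also require $C$ to be linearly normal.*

Let $d'$ and $g'$ be the degree and the arithmetic genus of $D$, and let $\delta=|C\cap D|$. Bézout's theorem and adjunction give

$$d+d'=f^n,\qquad 2g-2=(f+e)d-\delta,\qquad 2g'-2=(f+e)d'-\delta. \tag{2.2}$$

We call $(d,g;d',g')$ the *type* of the link. We put $V=H^0(\mathcal I_X(f))$ and $A=\omega_D(-1)$. By Riemann–Roch,

$$k:=\deg A=2g'-2-d',\qquad s+1:=h^0(A)=g'-d'+r.$$

Now divide the lines of $X_0$ into two subcurves $C_0$ and $D_0$. The formulae (2.2) hold for this decomposition too, and we define its type in the same way.

**(2.3) PROPOSITION** *Assume that $Z=C_0\cap D_0$ is admissible and that $D_0$ grows from a word. Assume moreover that*

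- *if $e=0$, then $C_0$ is connected and $g\le1$;*
- *if $e=1$, then $C_0$ grows from a word and $d-g=r$.*

*Then there is a link of the same type with $D$ smooth. If $Z\cup\{x\}$ is admissible for some non separating node $x$ of $D_0$, there is also one where $D$ has exactly one node.*

PROOF Apply (1.2) to $Z$, or to $Z\cup\{x\}$. In the resulting family, separate the two branches at each node of $Z$. The central fibre becomes $C_0\sqcup D_0$, so the family splits into deformations $C$ of $C_0$ and $D$ of $D_0$.

These curves are connected. For a general member they are smooth, apart from the node $x$ in the second case. As $x$ is non separating, they are irreducible. Linear normality follows from (1.5) and semicontinuity.

Finally $H^1(\mathcal O_C(1))=0$. This is clear for $g\le 1$. For $e=1$ it holds because $h^0(\mathcal O_C(1))=r+1=d+1-g$. ∎

**(2.4) LEMMA** *For any link,*

$$H^0(\mathcal I_C(f))/V\cong H^0(\omega_D(-e)),\qquad H^1(\mathcal I_C(f))=H^1(\mathcal I_D(f))=0.$$

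PROOF By adjunction the ideal of $C$ in $X$ is $\omega_D(-f-e)$, so we have an exact sequence

$$0\to\omega_D(-e)\to\mathcal O_X(f)=\omega_X(-e)\to\mathcal O_C(f)\to0 .$$

Since $X$ is a complete intersection, every section of $\mathcal O_X(f)$ comes from a form. This gives the isomorphism. It also identifies $H^1(\mathcal I_C(f))$ with the kernel of $H^1(\omega_D(-e))\to H^1(\omega_X(-e))$. That kernel is dual to the cokernel of $H^0(\mathcal O_X(e))\to H^0(\mathcal O_D(e))$. The cokernel is zero, by connectedness if $e=0$ and by linear normality if $e=1$. The same argument applies with $C$ and $D$ exchanged. ∎

Over the open subset of $\mathcal H_{d,g,r}$ where $H^1(\mathcal I_C(f))=0$, the spaces $H^0(\mathcal I_C(f))$ form a vector bundle. Let $\mathcal G$ be the Grassmann bundle of their $n$-dimensional subspaces. By (2.4), a link determines a point $(C,V)\in\mathcal G$.

**(2.5) PROPOSITION** *Let $C\cup D$ be a link.*

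1. *Each $(C',V')\in\mathcal G$ close to $(C,V)$ defines a link $C'\cup D'$, where $D'$ is a small deformation of $D$.*
2. *Each small deformation $(D',A')$ of the abstract pair $(D,A)$ with $h^0(A')=h^0(A)$ arises in this way, with $A'=\omega_{D'}(-1)$.*

PROOF Suppose that a small deformation $X'$ of $X$ contains a small deformation of $C$, or of $D$. Near a point of $C\cap D$, this subcurve follows only one of the two branches of $X$, so $X'$ is reducible there. The curve $\xi\eta=t$ is irreducible for $t\neq0$, hence all the nodes in $C\cap D$ survive. As in (2.3), $X'$ is then the union of deformations of $C$ and $D$, and it is a link by semicontinuity. This proves (1).

In (2), the number $h^0(\omega_{D'}\otimes A'^{-1})=r+1$ is constant. So the embedding of $D$ deforms to an embedding of $D'$ by $\omega_{D'}\otimes A'^{-1}$. Since $H^1(\mathcal I_D(f))=0$, the forms in $V$ deform to forms vanishing on $D'$. They define a curve $X'\supset D'$, to which the first paragraph applies. ∎

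## 3. A criterion for unirationality

We begin with two standard facts.

**(3.1) LEMMA** *A non empty $\mathcal H_{d,g,r}$ is irreducible. It is unirational if $g\le1$ or if $\mathcal M_{g,g}$ is unirational.*

PROOF A smooth curve, a non special line bundle $L$ of degree $d$ on it, and $r+1$ sections of $L$ vary in an irreducible family. An open subset of this family maps onto $\mathcal H_{d,g,r}$. The sections vary in a vector bundle, so it suffices to obtain the general pair $(C,L)$ from a family with unirational base.

For $g=0$ this is clear. For $g=1$, take the Weierstrass cubics with $L=\mathcal O(d\cdot o)$, where $o$ is the origin. For $g\geq2$, take the universal curve over an open subset of $\mathcal M_{g,g}$, with

$$L=\mathcal O_C\big(p_1+\dots+p_{g-1}+(d-g+1)p_g\big).$$

Since $d-g+1=h^0(L)\neq0$, the differential of this map $C^g\to\operatorname{Pic}^d(C)$ has the same rank as that of the Abel map. Hence $L$ is general. ∎

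**(3.2) LEMMA** *Let $k\le g$, and let either $s=0$, or $s=1$ and $2k\ge g+2$. Then $\mathcal W^s_{k,g}$ is irreducible and dominates $\mathcal M_g$.*

PROOF Dominance is part of the Brill–Noether theorem [ACGH, Ch. V]. For $s=0$, the space is the image of an open subset of $\mathcal M_{g,k}$.

For $s=1$, it is a determinantal locus in the universal Picard variety. So each component has dimension at least $4g-3-2(g-k+1)=2g+2k-5$. By the Hurwitz formula, pencils with $b$ base points depend on at most $2g+2k-5-b$ parameters, and on fewer if the branching is not simple. Thus the simply branched covers of degree $k$ are dense in each component. They form an irreducible family by the theorem of Lüroth and Clebsch, see [Fu]. ∎

**(3.3) THEOREM** *Assume that there is a link with $D$ smooth, that $(s,k,g')$ is as in (3.2), and that $\mathcal H_{d,g,r}$ is unirational. Then $\mathcal W^s_{k,g'}$ and $\mathcal M_{g'}$ are unirational. If $e=0$, so is $\mathcal M_{g',g'}$.*

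PROOF The bundle $\mathcal G$ is irreducible and unirational. By (2.5), passing to the residual curve defines a rational map

$$\mathcal G\dashrightarrow\mathcal W^s_{k,g'},\qquad (C,V)\mapsto (D,\omega_D(-1)),$$

whose image contains a non empty classically open set. By (3.2), $\mathcal G$ dominates both $\mathcal W^s_{k,g'}$ and $\mathcal M_{g'}$.

Let $e=0$. Take a general $(C,V)\in\mathcal G$ and general points $p_1,\dots,p_{g'}\in D$. These impose independent conditions on $H^0(\omega_D)=H^0(\mathcal I_C(f))/V$. So $V$ is exactly the space of forms of degree $f$ vanishing on $C$ and at the $p_i$. For nearby $(C',p'_1,\dots,p'_{g'})$, the same prescription gives a point of $\mathcal G$. It therefore gives a link $C'\cup D'$, with $p_i'\in D'$. We obtain a rational map

$$\mathcal H_{d,g,r}\times(\mathbf P^r)^{g'}\dashrightarrow\mathcal M_{g',g'}$$

whose image contains the general pointed curve $(D,p_1,\dots,p_{g'})$. ∎

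It remains to choose $C_0$ in each case. We always write $D_0$ for the union of the remaining lines and $Z$ for $C_0\cap D_0$.

## 4. The unirationality of $\mathcal M_{14}$

Here $f=2$. The *weight* of a word is its number of letters 1. Suppose that a set of words contains all words of weight one and is closed under replacing a 1 by a 0. Ordering it by weight shows that it grows from $0\dots0$. The same holds with 0 and 1 exchanged. This verifies the growth conditions of (2.3) in all our examples with $f=2$.

**(4.1) PROPOSITION** *$\mathcal M_{8,8}$ is unirational.*

PROOF Let $r=5$ and $C_0=\{0000,\,1000,\,0100,\,0010\}$. This is a tree of four lines, so by (2.2) the type is $(4,0;12,8)$. Each line has one node in each axis, so each axis contains at most four points of $Z$. By (1.3) and (2.3), there is a link of this type with $D$ smooth. Here $k=2$ and $s=0$. Since $g=0$ and $e=0$, we conclude by (3.1) and (3.3). ∎

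**(4.2) THEOREM** *$\mathcal W^1_{8,14}$ and $\mathcal M_{14}$ are unirational.*

PROOF Let $r=6$ and

$$C_0=\{\text{words of weight}\le2\}\smallsetminus\{11000,\ 00110\}.$$

If we kept all 16 words of weight $\le2$, each axis would contain $\binom42=6$ points of $Z$. Removing a word $w$ of weight two raises this number by one in the places where $w_i=1$, and lowers it by one in the others. So the five axes contain

$$6,\ 6,\ 6,\ 6,\ 4$$

points of $Z$, and $Z$ is admissible by (1.3). We have $\delta=28$, so the type is $(14,8;18,14)$ and $d-g=6$. By (2.3) there is a link of this type with $D$ smooth. Here $k=8$ and $s=1$. The space $\mathcal H_{14,8,6}$ is unirational by (4.1) and (3.1), so (3.3) applies. ∎

## 5. The unirationality of $\mathcal M_{12}$

For $f>2$ we count nodes by means of *slices*. The slice of $C_0$ for the letter $a$ in place $i$ is the set of its words with $w_i=a$, that letter being erased. Then $|Z\cap\Lambda_{iab}|$ is the size of the symmetric difference of the slices for $a$ and $b$.

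**(5.1) PROPOSITION** *$\mathcal M_{9,9}$ is unirational.*

PROOF Let $(r,f)=(3,4)$ and let $C_0$ be the hexagon $\{12,13,23,21,31,32\}$. The type is $(6,1;10,9)$. In either place the slices are $\emptyset$, $\{2,3\}$, $\{1,3\}$, $\{1,2\}$. Any two differ in two elements, so $Z$ is admissible. The curve $D_0$ grows in the order

$$00;\quad 10,\,01;\quad 20,\,30,\,02,\,03,\,11,\,22,\,33 .$$

Here $k=6$ and $s=1$. Since $g=1$ and $e=0$, we conclude by (2.3), (3.1) and (3.3). ∎

**(5.2) THEOREM** *$\mathcal W^0_{5,12}$ and $\mathcal M_{12}$ are unirational.*

PROOF Let $(r,f)=(6,2)$ and let $C_0$ consist of the words of weight $\le2$ other than $11000$. Counting as in (4.2), the axes contain $7,7,5,5,5$ points of $Z$. So $\delta=29$ and the type is $(15,9;17,12)$, with $k=5$ and $s=0$.

In each of $\Lambda_1,\Lambda_2$, the seven labels are divided by their first letter into

$$\{1000,\,1100,\,1010,\,1001\}\quad\text{and}\quad\{0110,\,0101,\,0011\}.$$

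Both sets are linearly independent, as one sees by splitting off one point at a time with (†). Hence $Z$ is admissible by parts (3) and (4) of (1.3). We conclude by (2.3), (5.1), (3.1) and (3.3). ∎

## 6. The unirationality of $\mathcal M_{11}$

From now on $(r,f)=(4,3)$, and there are nine axes.

**(6.1) THEOREM** *$\mathcal W^0_{6,11}$ and $\mathcal M_{11}$ are unirational.*

PROOF Let $C_0$ consist of all permutations of the words

$$222;\quad 022;\quad 122,\ 002,\ 112 .$$

Then $D_0$ consists of all permutations of

$$000;\quad 001;\quad 011,\ 111,\ 012 .$$

Both curves grow in the order shown. In each place the slices of $C_0$ are

$$\{02,20,22\},\qquad\{12,21,22\},\qquad\{00,11,02,20,12,21,22\}.$$

Any two differ in four elements, so $Z$ is admissible and $\delta=36$. The type is $(13,9;14,11)$, with $k=6$ and $s=0$. We conclude by (2.3), (5.1), (3.1) and (3.3). ∎

## 7. The unirationality of $\mathcal M_{13}$

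Here the curve of genus 13 will be the normalization of $D$.

**(7.1) PROPOSITION** *There is a link of type $(12,8;15,14)$ in which $D$ has exactly one node.*

PROOF The following curves grow in the order shown:

$$C_0:\quad 000;\ \ 100,010,001;\ \ 002,020,011,102,120,122,202,220,$$

$$D_0:\quad 211;\ \ 111,201,210;\ \ 212,221,200,222,101,110,112,121,012,021,022 .$$

The slices of $C_0$ are:

| place | letter 0 | letter 1 | letter 2 |
|---|---|---|---|
| 1 | 00, 01, 02, 10, 11, 20 | 00, 02, 20, 22 | 02, 20 |
| 2 or 3 | 00, 01, 02, 10, 12, 22 | 00, 01 | 00, 10, 12, 20 |

So $\Lambda_{112}$ contains two points of $Z$ and every other axis contains four. Thus $\delta=34$, which gives the stated type.

Let $x\in\Lambda_{112}$ be the common point of the lines $111$ and $211$. It does not separate $D_0$, because it lies on the cycle $111,211,201,101$. The set $Z\cup\{x\}$ is admissible by (1.3), so (2.3) applies. ∎

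For such a link $\deg A=11$, $h^0(A)=3$ and $h^1(A)=5$. We use the theorem of Zariski and Harris on Severi varieties ([H], [HM]): *the integral plane curves of degree $m$ and geometric genus $h$ form an irreducible variety $\Sigma_{m,h}$ of dimension $3m+h-1$, whose general member is nodal.*

A general curve of genus 13 has a $g^2_{11}$ and no $g^2_{10}$. Such a net is therefore base point free, and it is birational because 11 is prime. So $\Sigma_{11,13}$ dominates $\mathcal M_{13}$.

**(7.2) LEMMA** *A general $\Gamma\in\Sigma_{11,13}$ is the image of $D$ under a birational morphism defined by $|A|$, for some link as in (7.1).*

PROOF Irreducible curves of arithmetic genus 14 with one node, endowed with a line bundle of degree 11, depend on $38+14$ parameters. Let $W$ be a component, through the pair $(D,A)$ of (7.1), of the determinantal locus $h^0=3$. Then $\dim W\ge52-3\cdot5=37$. By (2.5), a general point of $W$ comes from a link as in (7.1). So we may assume that $(D,A)$ is general in $W$.

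Let $N$ be the normalization of $D$ and let $p,q\in N$ lie over the node $x$. The pull-back of $|A|$ to $N$ has a base divisor $B$ of degree $b$. It maps $N$ with some degree $c$ onto a curve $\Gamma\in\Sigma_{m,h}$, where $m\ge2$ and $cm+b=11$.

The pair $(D,A)$ is determined by this map, by $B$, by the points $p,q$, and by a gluing of the fibres at $p$ and $q$. The points and the gluing together contribute at most one parameter. Indeed, if $x$ is a base point of $|A|$, then $p,q\in B$. If it is not, then $p$ and $q$ have the same image and the sections determine the gluing.

Counting $\Gamma$, the branch points and $B$, modulo projectivities, we get

$$37\le\dim W\le(3m+h-1)+\big(24-c(2h-2)\big)+b-8+1 .$$

If $c\ge2$, then $m\le5$ and the right side is at most $33-(c-3)(m-2)\le36$. Hence $c=1$ and $h=13$. The right side is now $38-2b$, so $b=0$.

Thus $|A|$ defines a birational morphism onto $\Gamma\in\Sigma_{11,13}$, and $\Gamma$ determines $(D,A)$ up to finitely many choices. So the curves $\Gamma$ obtained in this way depend on at least $37+8=\dim\Sigma_{11,13}$ parameters. ∎

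**(7.3) THEOREM** *$\Sigma_{11,13}$ and $\mathcal M_{13}$ are unirational.*

PROOF Take a link as in (7.2), with node $x\in D$. Since $X$ is nodal, $x\notin C$. By (2.4), $h^0(\mathcal I_C(3))=6$. Consider the map taking first order jets at $x$,

$$J:H^0(\mathcal I_C(3))\to\mathcal O_{\mathbf P^4,x}/\mathfrak m_x^2\cong\mathbf C^5 .$$

Since $V$ defines $X$, whose tangent space at $x$ is a plane, $J(V)$ has dimension two. Modulo $V$ and $J(V)$, the map $J$ becomes $H^0(A)\to A\otimes\mathcal O_{D,x}/\mathfrak m_x^2$. This map is onto, because $\Gamma$ is nodal and so $D\to\Gamma$ is a local isomorphism at $x$. Hence $J$ is onto. Its kernel has dimension one, as does the kernel of $J|_V$. Therefore

$$\ker J\subset V\subset H^0(\mathcal I_{C\cup x}(3)), \tag{7.4}$$

where the dimensions are 1, 3, 5.

Let $U\subset\mathcal H_{12,8,4}\times\mathbf P^4$ be the open set of pairs $(C,x)$ for which $H^1(\mathcal I_C(3))=0$ and $J$ is onto. Let $\mathcal N$ parametrize the triples $(C,x,V)$ with $(C,x)\in U$ and $V$ a 3-dimensional space satisfying (7.4), together with a basis of $H^0(\mathcal I_C(3))/V$. This is a frame bundle over a Grassmann bundle over $U$. So $\mathcal N$ is irreducible and unirational, by (4.1) and (3.1).

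By (2.5), a point of $\mathcal N$ close to the one constructed above defines a link $C'\cup D'$. By (7.4) this curve is singular at the marked point $x'\notin C'$, so $D'$ still has exactly one node. The chosen basis maps $D'$ birationally onto a member of $\Sigma_{11,13}$. This defines a rational map $\mathcal N\dashrightarrow\Sigma_{11,13}$, which is dominant by (7.2). Since $\Sigma_{11,13}$ dominates $\mathcal M_{13}$, the theorem follows. ∎

Theorems (4.2), (5.2), (6.1) and (7.3) prove (0.1).
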